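\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb K}
\newcommand{\h}{\mathbf H}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathbf T}
\newcommand{\SG}{\mathfrak S}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Cat}{\operatorname{Cat}}

\title[Optimal polynomial realizations]{Optimal polynomial realizations of the Hopf algebras of rooted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foissy, Novelli and Thibon realized the Hopf algebra of ordered forests by polynomials in bi-indexed variables $a_{ij}$, about $n^2/2$ of which are used in degree $n$. We show that these polynomials remain independent after a suitable merging of the variables into $cn-\kappa\log n+O(1)$ letters, where $c\approx1.497$ and $\kappa\approx0.907$, and that this is optimal up to the bounded term. We obtain an equally sharp result for the Connes--Kreimer algebra, and the leading term for endofunctions. We also prove that the explicit substitution $a_{ij}=q^ix_j$ is faithful, and that the noncommutative Connes--Kreimer algebra can be realized in all degrees on four letters, but not on three.
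\end{abstract}

\maketitle

\section{Introduction}

A polynomial realization of a combinatorial Hopf algebra turns its product into the product of polynomials and its coproduct into a doubling of the alphabet. The model is the algebra of symmetric functions. There one also knows how large the alphabet has to be: an identity of degree $n$ can be tested on $n$ variables, and not on fewer.

For the algebras of the Connes--Kreimer family \cite{CK}, realizations were found by Foissy, Novelli and Thibon \cite{FNT}. Their main theorem attaches to an ordered forest $F$ a noncommutative polynomial $S^F$ in letters $a_{ij}$, on which a binary relation $\prec$ is given. Realizations have since been constructed for uniform block permutations \cite{Mau}, for graphs and posets \cite{Fo19}, and for Hopf algebras coming from operads \cite{Gir}. The product and coproduct rules of \cite{FNT} hold for any relation $\prec$, so the substance of the theorem is the linear independence of the $S^F$. It is proved by reading the forest off the indices of a monomial, which uses $\binom{n+1}{2}$ letters in degree $n$.

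The best bound that we can extract from later work comes from graph theory. The induced-universal graphs of Alstrup, Dahlgaard and Knudsen \cite{ADK} yield alphabets of size $O(n)$, with a large constant. By a counting argument, no method based on induced copies can go below $1.626\,n$ asymptotically \cite{GJ}.

In this paper we determine, up to a bounded error, how far the alphabet of \cite{FNT} can be reduced by identifying or erasing letters. In degree $n$ the answer is
\[
cn-\kappa\log n+O(1),\qquad c\approx1.497,\quad \kappa\approx0.907
\]
(Theorem~\ref{main}). The obstruction is the sign representation of the symmetric group. For the commutative Connes--Kreimer algebra the same formula holds with the constants $0.626$ and $1.048$. For the algebra of endofunctions the answer is $cn+o(n)$.

We begin with two short explicit results. The substitution $a_{ij}=q^ix_j$ gives a faithful realization on singly indexed variables, of which $2n$ suffice in degree $n$. Plane forests need only the four entries of a $2\times2$ matrix, in all degrees at once. The optimal bound is then proved in two steps. Section~\ref{sec:mult} bounds the multiplicities of the module of ordered trees, and Section~\ref{sec:pack} shows how to pass from trees to forests at the cost of a bounded number of letters.

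\section{Ordered forests and their polynomials}

The ground field $\K$ has characteristic zero, $[n]=\{1,\dots,n\}$, and logarithms are natural. The letter $C$ denotes positive constants, which may change from line to line. We write $f\asymp g$ when $f/g$ stays between two positive constants.

\subsection{Reminders}

An \emph{ordered forest} of degree $n$ is a rooted forest with vertex set $[n]$. The parent of a non-root vertex $v$ is denoted by $p(v)$. Ordered forests form a basis of a Hopf algebra $\h_o$, whose product is the shifted disjoint union and whose coproduct is the sum of the terms $\mathrm{Roo}\,F\otimes\mathrm{Lea}\,F$ over all admissible cuts. Forgetting the labels gives the Connes--Kreimer algebra $\h$. Plane forests, labelled in depth-first order, span the noncommutative Connes--Kreimer algebra $\h_{NCK}\subset\h_o$.

A \emph{$\prec$-alphabet} is a set $A$ with a binary relation $\prec$. A word $w$ on $A$ is \emph{$F$-compatible} if $w_{p(v)}\prec w_v$ for every non-root $v$, and $S^F(A)$ is the sum of these words. The sum $A\oplus B$ is the disjoint union, with the additional relations $a\prec b$ for $a\in A$, $b\in B$. If the letters of $A$ commute with those of $B$, then
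\begin{equation}\label{rules}
S^FS^{F'}=S^{FF'},\qquad
S^F(A\oplus B)=\sum S^{\mathrm{Roo}\,F}(A)\,S^{\mathrm{Lea}\,F}(B).
\end{equation}
Indeed, in a compatible word on $A\oplus B$, the positions of the letters of $B$ are closed under taking children, and the edges joining the two parts impose no further condition.

Theorem 3.2 of \cite{FNT} consists of \eqref{rules} and of the linear independence of the $S^F(\A)$, where
\[
\A=\{a_{ij}\mid 0\le i<j\},\qquad a_{ij}\prec a_{kl}\iff j=k .
\]

\subsection{Specializations}

A \emph{specialization in $m$ variables} is a substitution $\pi$ of linear forms in $x_1,\dots,x_m$ for the $a_{ij}$, all but finitely many of them being zero. It is \emph{literal} if every $\pi(a_{ij})$ is a variable or zero. It is \emph{faithful in degree $n$} if the $\pi S^F$ of degree $n$ are linearly independent. It is then faithful in all lower degrees, since its kernel on $\h_o$ is an ideal. The rules \eqref{rules} survive specialization, the alphabet being doubled first and each copy specialized afterwards. Let $m_o(n)$ be the least number of variables of a literal specialization which is faithful in degree $n$.

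Let $W_{n,m}$ be the span of the words of length $n$ in $x_1,\dots,x_m$. The group $\SG_n$ acts on words by permuting positions, and on forests by relabelling. The map $F\mapsto S^F(A)$ is equivariant for every $A$, and so are its specializations.

Let $t_k$ be the number of unlabelled rooted trees with $k$ vertices all of whose automorphisms are even permutations, and let $\rho$ be the radius of convergence of
\[
t(x)=\sum_k t_kx^k=x+x^2+x^3+2x^4+4x^5+8x^6+16x^7+34x^8+\cdots
\]
For $s>1$, put
\[
\beta(s)=\frac{s^s}{(s-1)^{s-1}},\qquad \kappa(s)=\frac1{\log\frac{s}{s-1}} .
\]
The function $\beta$ increases from $1$ to $\infty$.

\begin{theorem}\label{main}
Let $\mu(n)$ be the least $m$ such that $\binom mn\ge t_{n+1}$. There is no equivariant injection of the degree $n$ component of $\h_o$ into $W_{n,m}$ for $m<\mu(n)$, and
\[
\mu(n)\le m_o(n)\le\mu(n)+O(1).
\]
If $c$ is defined by $\beta(c)=1/\rho$, then
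\[
m_o(n)=cn-\kappa(c)\log n+O(1).
\]
\end{theorem}

Numerically, $\rho\approx0.38615$, $c\approx1.497$ and $\kappa(c)\approx0.907$. The proof is completed in Section~\ref{sec:opt}.

\medskip
{\bf Note.} The bound $O(n)$ quoted in the introduction is obtained as follows. By \cite{ADK}, some graph $U$ with $O(n)$ vertices contains every forest with $n$ vertices as an induced subgraph. On $V(U)\times\mathbb Z/3$, put $(u,i)\prec(v,i+1)$ for each edge $uv$. Recording depths modulo $3$, one finds for each $F$ a word which is $F'$-compatible exactly when all oriented edges of $F'$ are edges of $F$. The $S^F$ are then independent by triangularity.

The non-explicit isomorphism $\h_o\simeq\mathbf{PQSym}^*$ of \cite{Fo12}, combined with \cite{NT}, represents degree $n$ on $n$ letters. This map is not equivariant, so it does not come from the polynomials $S^F$.

\section{Two explicit realizations}

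\subsection{Singly indexed variables}

Let $q\in\K$ be neither zero nor a root of unity, and put $\pi_q(a_{ij})=q^ix_j$. If $d_v$ is the number of children of $v$, then
\begin{equation}\label{piq}
\pi_qS^F=\sum_{j_{p(v)}<j_v}\ \prod_v q^{d_vj_v}\prod_{v\text{ root}}\frac{q^{j_v}-1}{q-1}\ x_{j_1}\cdots x_{j_n}.
\end{equation}

\begin{theorem}
The $\pi_qS^F$ of degree $n$ are linearly independent, and remain so if $x_j=0$ for $j>2n$.
\end{theorem}

\begin{proof}
Put $e_v(F)=d_v+1$ if $v$ is a root and $e_v(F)=d_v$ otherwise, so that $\sum_v e_v(F)=n$. In \eqref{piq}, the vertex $v$ contributes a polynomial of degree $e_v(F)$ in $q^{j_v}$. For a total order $\sigma$ on $[n]$, let $\chi_F(\sigma)$ be $1$ if every parent precedes its children, and $0$ otherwise.

Fix $e\in\mathbb N^n$ of sum $n$, and an order $\sigma$. Cut $[2n]$ into intervals $I_v$ of sizes $e_v+1$, arranged according to $\sigma$. Keep only the words with $j_v\in I_v$ for all $v$, and take in each position $v$ the divided difference of their coefficients at the points $q^j$, $j\in I_v$. The resulting linear form kills $\pi_qS^F$ unless $e_v(F)\ge e_v$ for all $v$, that is, unless $e(F)=e$. In that case its value is $\chi_F(\sigma)(q-1)^{-r}$, where $r$ is the number of roots.

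It remains to show that the functions $\chi_F$ with $e(F)=e$ are independent. We use induction on $n$. If all $e_v$ equal $1$, no root has a child, and there is only one such forest. Otherwise some $e_v$ is zero, and $v$ is a non-root leaf of all these forests. Take $u\ne v$ and an order $\tau$ on $[n]\setminus\{v\}$. Insert $v$ just after or just before $u$, to obtain $\tau^+$ and $\tau^-$. Then
\[
\chi_F(\tau^+)-\chi_F(\tau^-)=
\begin{cases}\chi_{F\setminus v}(\tau)&\text{if }p(v)=u,\\0&\text{otherwise.}\end{cases}
\]
The forests $F\setminus v$ with $p(v)=u$ are distinct and have a common vector $e(F\setminus v)$. By induction, the corresponding $F$ cannot occur in a linear relation, and $u$ was arbitrary.
\end{proof}

For example, with $q=2$, the tree with root $1$ and children $2,3$ becomes
\[
\sum_{i<j,\ i<k}4^i(2^i-1)\,x_ix_jx_k .
\]
Taking $\SG_n$-coinvariants is exact, so the commutative images realize $\h$ faithfully. Without the weights, \eqref{piq} is the non-injective projection onto $\mathbf{WQSym}$ of \cite{FNT}, whose commutative image is known to distinguish rooted trees \cite{HT}.

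\subsection{Plane forests on four letters}

Let $A_2=\{a_{ij}\mid i,j\in\mathbb Z/2\}$, again with $a_{ij}\prec a_{kl}$ iff $j=k$.

\begin{theorem}
The map $F\mapsto S^F(A_2)$ is injective on $\h_{NCK}$. There is no degree-preserving injection of $\h_{NCK}$ into the free algebra on three letters.
\end{theorem}

\begin{proof}
Make the roots of a plane forest $F$ the children of an extra vertex $0$, and encode $F$ by $p_F=(p_F(1),\dots,p_F(n))$. Define types in $\mathbb Z/2$ as follows: $\epsilon(0)=0$, a last child has the type of its parent, and any other child has the opposite type. The word $w$ with letters $w_v=a_{\epsilon(p_F(v)),\epsilon(v)}$ is $F$-compatible.

Suppose that $w$ is compatible with another plane forest $F'$, and let $v$ be the first vertex at which $p_F$ and $p_{F'}$ differ. Both parents of $v$ lie on the path from $v-1$ to $0$, which is common to the two forests. Assume that $u=p_{F'}(v)>p_F(v)$. In $F$, the vertex $u$ is then reached from the preceding sibling of $v$ by passing to the last child zero or more times. Hence $\epsilon(u)\ne\epsilon(p_F(v))$, which contradicts $w_u\prec w_v$. So $p_{F'}$ is lexicographically smaller than $p_F$, and independence follows by triangularity.

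The second statement holds because the Catalan numbers eventually exceed $3^n$.
\end{proof}

For example, the tree with root $1$ and children $2,3$ gives $a_{00}a_{01}a_{00}$, which is not compatible with the chain on three vertices.

\section{The action of the symmetric group on ordered trees}\label{sec:mult}

\subsection{Reminders on words}

For a partition $\lambda$ of $k$, let $f^\lambda$ be the dimension of the corresponding simple module, and $[M:\lambda]$ its multiplicity in $M$. By Schur--Weyl duality and the hook-content formula \cite{Mac},
\begin{equation}\label{hook}
[W_{k,m}:\lambda]=s_\lambda(1^m)=\frac{f^\lambda}{k!}\prod_{u\in\lambda}(m+\ct(u)),
\end{equation}
where $\ct(u)$ is the content of the box $u$. The boxes can be listed so that the $i$th has content at least $1-i$. Therefore
\begin{equation}\label{ratio}
\frac{s_\lambda(1^{m'})}{s_\lambda(1^m)}\ge\binom{m'}k\Big/\binom mk\qquad(k\le m'\le m).
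\end{equation}
For fixed $s>1$ and $m=sk-u$ with $u=O(\log k)$, Stirling's formula gives
\begin{equation}\label{stirling}
\binom mk\sim C_s\,k^{-1/2}\beta(s)^k\,e^{-u/\kappa(s)} .
\end{equation}
We also use Otter's theorem \cite{Ott}: the number $r_k$ of unlabelled rooted trees with $k$ vertices satisfies $r_k\asymp\alpha^kk^{-3/2}$, where $\alpha=2.9557\ldots$

\subsection{Trees without odd automorphisms}

Let $M_{k,j}$ be the number of isomorphism classes of pairs $(T,J)$, where $T$ is a rooted tree with $k$ vertices and $J$ is a set of $j$ vertices whose pointwise stabilizer in $\operatorname{Aut}T$ contains only even permutations. Thus $M_{k,0}=t_k$. Put
\[
Y(x,z)=\sum M_{k,j}x^kz^j,\qquad Z(x,z)=Y(x,z)-t(x).
\]

\begin{lemma}\label{analytic}
We have $0.35<\rho<0.392$ and $t_k\asymp\rho^{-k}k^{-3/2}$. Uniformly for $0\le z\le1/3$,
\[
\sum_jM_{k,j}z^j\le C\rho^{-k}k^{-3/2}(1+z)^{3k/2}.
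\]
\end{lemma}

\begin{proof}
A forest has only even automorphisms iff this holds for its trees and no tree of odd size is repeated. Hence
\[
t(x)=x\prod_{k\text{ odd}}(1+x^k)^{t_k}\prod_{k\text{ even}}(1-x^k)^{-t_k}=xe^{t(x)+g(x)},
\]
where $g(x)=\sum_{i\ge2}t((-1)^{i-1}x^i)/i$. A pair $(T,J)$ consists of a root, marked or not, of such a forest, and of a multiset of pairs with nonempty marked sets. With $h(x,z)=\sum_{i\ge2}Z(x^i,z^i)/i$, this gives
\[
Ye^{-Y}=\psi(x,z):=x(1+z)e^{g(x)+h(x,z)} .
\]
Coefficientwise, $Y\le\Cat(x(1+z))$, where $\Cat(u)=(1-\sqrt{1-4u})/2$ counts plane trees. So $\psi$ is analytic near $\{|x|\le0.45,\ |z|\le1/3\}$.

We now estimate $\psi$ for $0<x\le0.4$ and $0\le z\le1/3$. From $t_k\le14\cdot4^{k-5}$ for $k\ge5$, we get
\[
t'(y)\le1-2|y|+3y^2+152y^4\le1\qquad(-0.16\le y\le0).
\]
Thus $yt'(y)\ge y$ on $[-0.16,0.16]$, and
\[
xg'(x)\ge\sum_{i\ge2}(-1)^{i-1}x^i=-\frac{x^2}{1+x}>-\frac18 .
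\]
Since $h$ has nonnegative coefficients, it follows that
\begin{equation}\label{psi}
x\,\partial_x\log\psi\ge\frac78,\qquad \psi(x,z)\ge x(1+x)e^{-x}.
\end{equation}
The last expression exceeds $1/e$ at $x=0.392$. So there is a unique $\rho(z)\in(0,0.392)$ with $\psi(\rho(z),z)=1/e$, and it depends continuously on $z$.

For $0\le u\le1/4$ we have $\Cat(u)\le2u$, whence $t(u)\le2u$ and $t(-u)\le0$. Thus $g(x)\le\frac23x^3/(1-x^2)$. This gives $\psi(0.35,0)<0.362<1/e$, so $\rho(0)>0.35$.

Next, $Z(x,z)\le\Cat(x(1+z))-\Cat(x)$ coefficientwise, and $\Cat'\le2$ on $[0,3/16]$. Hence $Z(x^i,z^i)\le2(xz)^i$ for $i\ge2$, and
\[
h(x,z)\le\frac{(xz)^2}{1-xz}\le\frac18\log(1+z).
\]
At $x=\rho(0)(1+z)^{-3/2}$, we obtain from \eqref{psi}
\[
\log\psi(x,z)\le-1+\Bigl(-\frac78\cdot\frac32+1+\frac18\Bigr)\log(1+z)\le-1 .
\]
Therefore $\rho(z)\ge\rho(0)(1+z)^{-3/2}$.

Finally, $Y=\mathcal C(\psi)$, where $\mathcal C(s)=\sum n^{n-1}s^n/n!$ is analytic on $\mathbb C\setminus[1/e,\infty)$ and equals $1-\sqrt{2(1-es)}+O(1-es)$ near $1/e$. By Pringsheim's theorem, $Y(\cdot,z)$ has radius $\rho(z)$, and takes the value $1$ there. In particular $\rho=\rho(0)$. The coefficients of $x$ and $x^2$ are positive, so $|Y|<1$ on the rest of the closed disc, and there $\psi=Ye^{-Y}$ avoids $[1/e,\infty)$. Since $\partial_x\psi>0$ at $\rho(z)$, the function $Y$ extends to a larger slit disc, with a square-root singularity at $\rho(z)$. By compactness this holds uniformly in $z$. Singularity analysis \cite[Chapter VI]{FS} gives $[x^k]Y\asymp\rho(z)^{-k}k^{-3/2}$ uniformly, and the lemma follows.
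\end{proof}

{\bf Note.} The sign representation in modules of forests was studied by Can \cite{Can}. We do not use his results. From $n=7$ on, our numbers $t_{n+1}$ differ from the count $2^{n-2}$ of ``blossoming'' forests recalled in \cite{CR}.

\subsection{A bound for all multiplicities}

Let $\T_k$ be the span of the ordered trees of degree $k$, and let $\beta(c)=1/\rho$. Since $\beta(1.6)>2.88>1/0.35$, we have $1<c<1.6$.

\begin{proposition}\label{mult}
For all $k$ and all partitions $\lambda$ of $k$,
\[
[\T_k:\lambda]\le\frac Ck\,s_\lambda(1^{\lfloor ck\rfloor}).
\]
\end{proposition}

\begin{proof}
Let $m=\lfloor ck\rfloor$, and write $s_\lambda(1^m)=\binom mkf^\lambda\theta_\lambda$. By \eqref{stirling}, we have to prove that
\begin{equation}\label{goal}
[\T_k:\lambda]\le C\rho^{-k}k^{-3/2}f^\lambda\theta_\lambda .
\end{equation}
By \eqref{hook}, $\theta_\lambda$ increases along the dominance order. If $\lambda$ has at least $j$ boxes outside its first column, with $j\le k/4$, then it dominates $(2^j,1^{k-2j})$. Thus
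\begin{equation}\label{theta}
\theta_\lambda\ge\prod_{i=0}^{j-1}\frac{m+1-i}{m-k+j-i}
\ge\Bigl(\frac m{m-3k/4}\Bigr)^j\ge\Bigl(\frac{32}{17}\Bigr)^j .
\end{equation}
Now let $\bar\lambda$ be $\lambda$ without its first column, and $j=|\bar\lambda|$.

If $j>k/4$, then \eqref{theta}, applied with $\lfloor k/4\rfloor$, gives $\theta_\lambda\ge\frac12(1.17)^k$. The module $\T_k$ is a sum of $r_k$ transitive permutation modules, so $[\T_k:\lambda]\le r_kf^\lambda$. As $\alpha\rho<1.16$, this proves \eqref{goal}.

Let $j\le k/4$. By Pieri's rule, $\lambda$ occurs in the module induced from the representation $\mathrm{sgn}\otimes\bar\lambda$ of $\SG_{k-j}\times\SG_j$. So $[\T_k:\lambda]$ is at most the multiplicity of $\mathrm{sgn}\otimes\bar\lambda$ in $\T_k$. The orbits of this subgroup on ordered trees are the classes of trees with $j$ marked vertices. Each orbit contributes at most $f^{\bar\lambda}$, and contributes nothing if some odd automorphism fixes all marked vertices. Hence
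\[
[\T_k:\lambda]\le f^{\bar\lambda}M_{k,j}.
\]
The hook formula gives
\[
f^\lambda=\binom kjf^{\bar\lambda}\prod_{i\le j}\Bigl(1+\frac{\bar\lambda_i}{k-j-i+1}\Bigr)^{-1}
\ge e^{-1/2}\binom kjf^{\bar\lambda}.
\]
Take $z=j/(k-j)\le1/3$. By Stirling's formula, $(1+z)^kz^{-j}\le C\sqrt{j+1}\binom kj$. By convexity of $-\log(1-u)$ on $[0,1/4]$, we have $(1+z)^{k/2}\le(16/9)^j$. Lemma~\ref{analytic} now yields
\[
M_{k,j}\le C\rho^{-k}k^{-3/2}\binom kj\sqrt{j+1}\,\Bigl(\frac{16}9\Bigr)^j .
\]
Since $16/9<32/17$, these inequalities and \eqref{theta} prove \eqref{goal}.
\end{proof}

\section{From trees to forests}\label{sec:pack}

In this section a word is a map from a finite set of positions to the positive integers, and $c>1$ is arbitrary.

Let $G=(G_k)_{k\ge1}$ be a sequence of finite-dimensional $\SG_k$-modules, and let $G[B]$ be the copy of $G_{|B|}$ with labels in $B$. Put
\[
\EE(G)_n=\bigoplus_\Pi\bigotimes_{B\in\Pi}G[B],
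\]
where $\Pi$ runs over the set partitions of $[n]$. For example, $\EE(\T)=\h_o$. Any family $\phi$ of equivariant maps from the $G_k$ to formal sums of words of length $k$ extends to $\EE(G)$ by
\begin{equation}\label{ext}
\Bigl\langle\phi\Bigl(\bigotimes_Bg_B\Bigr),w\Bigr\rangle=\prod_B\langle\phi(g_B),w|_B\rangle ,
\end{equation}
where $\langle\,\cdot\,,w\rangle$ is the coefficient of $w$. The maps $F\mapsto\pi S^F$ are of this form.

\begin{proposition}\label{pack}
Let $\kappa=\kappa(c)$, and assume that
\[
[G_k:\lambda]\le Ck^{-1}s_\lambda(1^{\lfloor ck\rfloor})
\]
for all $k$ and $\lambda$. Then there is a family $\phi$ such that, for every $n$, the elements of $\EE(G)_n$ are determined by the coefficients of the words with letters at most $cn-\kappa\log n+O(1)$.
\end{proposition}

The proof occupies the rest of the section. The largest factor of a product will be read on the first letters of the alphabet. The other large factors will be read on successive intervals, in a form which determines where each of them ends. The small factors will be read on the last letters. The use of sums of translated words is modelled on the realization of parking functions in \cite{NT}.

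\subsection{A nonsingular matrix}

The following lemma lets every factor carry one of $R$ colours, at a total cost of $R$ letters.

\begin{lemma}\label{colours}
Let $\Omega$ and $\mathcal I$ be finite sets and $a$ an integer. For each $F\in\mathcal I$, let $\gamma_F:\Omega\to\{0,\dots,R-1\}$ be a map, and $\nu_F:\Omega\to[|\Omega|]$ a bijection along which $\gamma_F$ weakly increases. Put $w_F=a+\nu_F+\gamma_F$. Let $\varepsilon_{FF'}\in\{0,1\}$ be equal to $1$ if $F=F'$, and to $0$ if $F\ne F'$ and $\gamma_F=\gamma_{F'}$. Then the matrix
\[
\bigl(\varepsilon_{FF'}\,2^{-w_F\cdot\gamma_{F'}}\bigr)_{F,F'\in\mathcal I}
\]
is invertible, the dot denoting the scalar product on $\mathbb Z^\Omega$.
\end{lemma}

\begin{proof}
The rearrangement inequality gives $\nu_F\cdot\gamma_{F'}\le\nu_{F'}\cdot\gamma_{F'}$. Therefore
\[
w_F\cdot\gamma_{F'}\le\tfrac12|\gamma_F|^2+\bigl(\tfrac12|\gamma_{F'}|^2+(a+\nu_{F'})\cdot\gamma_{F'}\bigr).
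\]
This is an equality for $F=F'$, and is strict when $\gamma_F\ne\gamma_{F'}$. So the diagonal term of the determinant has smaller $2$-adic valuation than every other nonzero term.
\end{proof}

\subsection{Compact words}

Fix an integer $b$ with $(c-1)b\ge c+2$, and put
\[
d(i)=\max\bigl(i,\ b+c(i-b)\bigr),\qquad \ell_k=\lfloor d(k)\rfloor+1 .
\]
The function $d$ is nondecreasing and convex, with $d(0)=0$. We have
\begin{equation}\label{d}
d(i)+d(j)\le d(i+j),\qquad d(i)\le ci,\qquad \ell_k\le ck-1\quad(k\ge b).
\end{equation}
Let $y_0\ge y_1\ge\dots\ge y_{k-1}$ be the sorted letters of a word of length $k\ge b$. The word is \emph{compact with top $y_0$} if $y_0-y_i\le d(i)$ for all $i$, and $y_i=y_0-i$ for $i<b$. Its letters then lie in $(y_0-\ell_k,y_0]$. Let $P_k$ be the module spanned by the compact words of length $k$, taken up to translation of the letters.

\begin{lemma}\label{embed}
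There are integers $k_*$, $R$, $C_1$ such that, for $k\ge k_*$, the module $G_k$ embeds both in $P_k^{\oplus R}$ and in $W_{k,L_k}$, where $L_k=\lfloor ck-\kappa\log k\rfloor+C_1$.
\end{lemma}

\begin{proof}
By \eqref{ratio} and \eqref{stirling},
\[
s_\lambda(1^{L_k})\ge(1+o(1))\,e^{(C_1-1)/\kappa}\,k^{-1}s_\lambda(1^{\lfloor ck\rfloor})
\]
uniformly in $\lambda$. For large $C_1$ this gives the second embedding.

For the first, put $l=k-b$ and $N=\lfloor cl\rfloor$, so that $N\ge k$ for large $k$. Let $Q$ be the span of the words of length $l$ on $\{0,\dots,N-1\}$ whose sorted letters $z_0\le\dots\le z_{l-1}$ satisfy $z_i\le ci$. Every word of length $l$ on this alphabet has a translate modulo $N$ in $Q$. This is the cycle lemma \cite{DM}: extend the sorted sequence by $z_{i+l}=z_i+N$, choose $i_0$ maximizing $z_i-Ni/l$, and subtract $z_{i_0}$. Translations commute with $\SG_l$, so $W_{l,N}$ embeds in $Q^{\oplus N}$.

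In a word of $Q$, replace each letter $z$ by $y_0-b-z$, and insert the letters $y_0,\dots,y_0-b+1$ in arbitrary positions. This embeds $\Ind_{\SG_l}^{\SG_k}Q$ in $P_k$. By the branching rule, \eqref{hook}, and the identity $\sum_\nu f^{\lambda/\nu}f^\nu=f^\lambda$,
\[
N\,[P_k:\lambda]\ge\sum_{\nu\vdash l}f^{\lambda/\nu}s_\nu(1^N)
\ge\frac{k!}{l!\,(N+k)^b}\,s_\lambda(1^N).
\]
Since $N=ck-O(1)$, the right-hand side is at least a positive constant times $s_\lambda(1^{\lfloor ck\rfloor})$, again by \eqref{ratio} and \eqref{stirling}. So a bounded $R$ suffices.
\end{proof}

We take $k_*\ge b$ so large that $L_k$ is positive and nondecreasing for $k\ge k_*$. A set is \emph{large} if it has at least $k_*$ elements, and \emph{small} otherwise.

\subsection{Construction of $\phi$}

For $k\ge k_*$ and $g\in G_k$, let $\iota(g)\in W_{k,L_k}$ and $(g^{(0)},\dots,g^{(R-1)})\in P_k^{\oplus R}$ be the two images of $g$. Write $g^{(\gamma)}[e]$ for the translate with top $e$, and put
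\begin{equation}\label{large}
\phi(g)=\iota(g)+\sum_{e>L_k,\ e\ge\ell_k}\ \sum_{\gamma=0}^{R-1}
2^{-\gamma\,(e+(e-1)+\dots+(e-\ell_k+1))}\,g^{(\gamma)}[e].
\end{equation}

For $k<k_*$, we may enlarge $G_k$ to a sum of copies of the regular representation. Give all these copies, for all $k<k_*$, distinct colours in $\{0,\dots,R-1\}$, increasing $R$ if necessary. A basis element of $G[B]$ is then a list $(v_1,\dots,v_k)$ of the elements of $B$ with a colour $\gamma$, and the colour determines $k$. Let $\zeta(1)<\zeta(2)<\cdots$ be the positive integers not divisible by $b$. We send this basis element to
\[
\sum_{s\ge0}2^{-\gamma\,((s+1)+\dots+(s+k))}\cdot\bigl(\text{the word }v_i\mapsto\zeta(s+i)\bigr).
\]

These definitions have the following two consequences.

\smallskip
(A) \emph{Let $|\Sigma|=\sigma$ and $a\ge0$. A linear combination of products of small factors, with label set $\Sigma$, is determined by the coefficients of the injective words with letters among $\zeta(a+1),\dots,\zeta(a+\sigma+R)$.}

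Apply Lemma~\ref{colours} with $\Omega=\Sigma$ and $\mathcal I$ the set of partitions of $\Sigma$ into coloured lists. Let $\nu_F$ concatenate the lists of $F$ by increasing colour. The coefficient of $\zeta\circ w_F$ in $\phi(F')$ is $2^{-w_F\cdot\gamma_{F'}}$ if $w_F$ sends each list of $F'$, in order, to consecutive integers, and is zero otherwise. In the first case $\gamma_F=\gamma_{F'}$ forces $F=F'$, because each colour fills an interval, which has only one tiling by intervals of the prescribed length.

\smallskip
(B) \emph{Let $B_1,\dots,B_r$ be disjoint large sets of sizes $k_i$. Let $a'\ge\max L_{k_i}$ and $\Lambda=\sum\ell_{k_i}$. An element of $\bigotimes G[B_i]$ is determined by the coefficients of the words which are compact on each $B_i$, with tops $e_i$ such that the intervals $(e_i-\ell_{k_i},e_i]$ are disjoint and contained in $(a',a'+\Lambda+R]$.}

Here $\Omega$ is a disjoint union of chains of sizes $\ell_{k_i}$, and $\mathcal I$ is the set of ways of giving one colour to each chain. Again $\nu_F$ concatenates the chains by increasing colour, so $w_F$ maps them onto intervals of the required kind. The terms $\iota(g)$ do not contribute, since $e_i>L_{k_i}$. Fix the translation classes of the $r$ compact words. By \eqref{large}, the coefficients of their placements on these intervals are obtained from the corresponding coordinates in $\bigotimes P_{k_i}^{\oplus R}$ by the matrix of Lemma~\ref{colours}, with all $\varepsilon_{FF'}=1$.

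\subsection{Proof of Proposition~\ref{pack}}\label{inj}

Put $m=\lfloor cn-\kappa\log n\rfloor+C_2$, where $C_2$ is a large constant. The terms $O(1)$ below depend only on $c,b,R,C_1$. Let
\[
\delta=\min\Bigl(1,\ c-\frac b{b-1}\Bigr)>0 .
\]

Let $f=\sum f_\Pi\in\EE(G)_n$ be nonzero. Among the $\Pi$ with $f_\Pi\ne0$, choose one for which the union $\Sigma$ of the small blocks has the greatest size $\sigma$ and which, subject to this, has the greatest number of large blocks. Denote its large blocks by $B_0,\dots,B_r$ and their sizes by $k_0,\dots,k_r$, with $k_0$ the largest. If there is no large block, put $k_0=r=0$ and omit everything that concerns the $B_i$.

\smallskip
\emph{The test words.} Place the window of (A) as far to the right as possible in $[m]$. Leave the integer preceding it unused, and place the interval of (B) immediately to the left of that integer. Since $\zeta(s)=bs/(b-1)+O(1)$ and $\ell_k\le ck-1$, the total width is at most
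\[
c(n-k_0)-\delta(\sigma+r)+O(1).
\]
If $k_0=0$, this is at most $m$ for large $C_2$. If $k_0>0$, then $n/k_0\le\sigma+r+1$, so the width is at most $m-L_{k_0}$ for large $C_2$. The arrangement is therefore possible, with $a'\ge L_{k_0}$.

A \emph{test word} is a word on $[n]$ which is as in (A) on $\Sigma$, as in (B) on $B_1\cup\dots\cup B_r$, and has letters at most $L_{k_0}$ on $B_0$. Let $w_{(1)}\le\dots\le w_{(n)}$ be its sorted letters. We claim that
\begin{equation}\label{light}
w_{(j)}>L_j\qquad\text{for all }j>k_0 .
\end{equation}
Let $u$ be the number of positions of $\Sigma$ coming after $w_{(j)}$ in the sorted order, plus the number of blocks $B_i$ coming entirely after it. By \eqref{d}, and because each of the two zones has only $R$ spare places,
\[
w_{(j)}\ge m-c(n-j)+\delta u-O(1).
\]
Each $B_i$ has fewer than $j$ elements, so $n/j\le u+2$. Hence
\[
w_{(j)}-L_j\ge C_2+\delta u-\kappa\log(u+2)-O(1),
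\]
which is positive for all $u\ge0$ if $C_2$ is large. This proves \eqref{light}.

\smallskip
\emph{The large blocks are forced.} Suppose that a test word $w$ has a nonzero coefficient in $\phi(f_{\Pi'})$, and let $B$ be a large block of $\Pi'$. We show that $B$ lies in some $B_i$. By \eqref{large}, there are two cases.

If all letters of $w|_B$ are at most $L_{|B|}$, then $|B|\le k_0$ by \eqref{light}. These letters are then at most $L_{k_0}$, so $B\subset B_0$.

Otherwise $w|_B$ is compact, with some top $y_0$. If $y_0$ were in the window, the $b$ consecutive letters ending at $y_0$ would all be in the window, because of the unused integer. This is impossible, since one of them is divisible by $b$. If $y_0$ is a letter of $w|_{B_0}$, then $B\subset B_0$. Suppose finally that $y_0$ is a letter of $w|_{B_i}$ with $i\ge1$, and that exactly $s$ positions of $B_i$ carry larger letters. Then $y_0\ge e_i-d(s)$ and $|B\cap B_i|\le k_i-s$. If $B\not\subset B_i$, the largest letter on $B\setminus B_i$ is therefore at least
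\[
y_0-d(k_i-s)\ge e_i-d(k_i)>e_i-\ell_{k_i},
\]
and at most $e_i$. This is impossible, since only positions of $B_i$ carry letters in that range.

Thus $\Sigma$ is covered by small blocks of $\Pi'$. By the maximality of $\sigma$, it is the union of all the small blocks of $\Pi'$. The large blocks of $\Pi'$ then subdivide $B_0,\dots,B_r$, and by the second maximality condition they are equal to them.

\smallskip
\emph{Conclusion.} Let $f'\ne0$ be the sum of the $f_{\Pi'}$ whose large blocks are $B_0,\dots,B_r$. We have shown that $\phi(f)$ and $\phi(f')$ agree on test words. By \eqref{ext}, the map sending $f'$ to these coefficients is the tensor product of $\iota$ with the maps of (A) and (B). All three are injective. So some test word has a nonzero coefficient in $\phi(f)$, and its letters are at most $m$.
\qed

\section{Optimal realizations}\label{sec:opt}

\subsection{Ordered forests}

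It remains to replace $\phi$ by a specialization of the $S^F$. Fix $n$ and $m$, and let
\[
E=\bigoplus_{k\le n}\operatorname{Hom}_{\SG_k}(\T_k,W_{k,m}).
\]
The next lemma is an analog of Butcher's density theorem for Runge--Kutta methods \cite{But}. Its proof uses Lov\'asz's method of counting homomorphisms \cite{Lov}.

\begin{lemma}\label{dense}
The points $(T\mapsto\pi S^T)$, where $\pi$ runs over the literal specializations in $m$ variables, are Zariski dense in $E$.
\end{lemma}

\begin{proof}
Given two literal specializations, shift the indices of the second beyond those used by the first, and take their union. No letter of one part is related to a letter of the other. Since trees are connected, the corresponding points add. In characteristic zero, it is therefore enough to show that our points span $E$.

The coordinates of $E$ are indexed by the isomorphism classes of trees with at most $n$ vertices, decorated by $x_1,\dots,x_m$. Let $\tau$ be such a tree, numbered increasingly from the root, and put $p(\text{root})=0$. For a set $U$ of vertices, send $a_{p(v),v}$ to the decoration of $v$ for $v\in U$, and all other letters to zero. The coordinate of this point at $\tau'$ counts the maps $\tau'\to\tau$ which preserve decorations and oriented edges, and have their image in $U$. The alternating sum over $U$ counts the surjective ones. It vanishes if $\tau'$ is smaller than $\tau$. If the sizes are equal, it is nonzero exactly when $\tau'\simeq\tau$. These alternating sums thus form a triangular basis of $E$.
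\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The orbit of an ordered forest contains the sign representation once if all its automorphisms are even, and does not contain it otherwise. Adding a common root shows that the sign has multiplicity $t_{n+1}$ in degree $n$ of $\h_o$. Its multiplicity in $W_{n,m}$ is $\binom mn$. This gives the lower bound. By Lemma~\ref{analytic} and \eqref{stirling},
\[
\mu(n)=cn-\kappa(c)\log n+O(1).
\]

By Propositions~\ref{mult} and~\ref{pack}, for some $m=cn-\kappa(c)\log n+O(1)$, there is a point of $E$ whose extension \eqref{ext} is injective in degree $n$. This is a Zariski open condition, since the coefficients \eqref{ext} are polynomial functions on $E$. By Lemma~\ref{dense}, some literal specialization satisfies it.
\end{proof}

For example, the lower bounds $\mu(n)$ for $n=1,\dots,7$ are $1,2,4,5,7,8,9$.

\subsection{The Connes--Kreimer algebra}

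Let $m_{CK}(n)$ be the least number of commuting variables for which some literal specialization makes the unlabelled forests of degree $n$ independent.

\begin{theorem}
Let $c_0>0$ be defined by $\beta(1+c_0)=\alpha$, and let $\kappa_0=\kappa(1+c_0)$, so that $c_0\approx0.626$ and $\kappa_0\approx1.048$. Then
\[
m_{CK}(n)=c_0n-\kappa_0\log n+O(1).
\]
The lower bound holds for every linear injection of the degree $n$ component of $\h$ into a space of forms of degree $n$.
\end{theorem}

\begin{proof}
An injection requires $\binom{m+n-1}n\ge r_{n+1}$. Otter's theorem and \eqref{stirling} give the lower bound.

For the upper bound, use Section~\ref{sec:pack} with $c_0,\kappa_0$ in place of $c,\kappa$, and with the following changes. Choose $b$ with $c_0b\ge2$ and put $d(i)=\max(0,c_0(i-b))$, so that \eqref{d} still holds. Call a word compact as soon as $y_0-y_i\le d(i)$ for all $i$. With $l$ and $N$ as in Lemma~\ref{embed}, the cycle lemma shows that $Q$ contains at least
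\[
\frac1N\binom{N+l-1}l\asymp\alpha^kk^{-3/2}
\]
orbits of words. Replacing $z$ by $y_0-z$ and inserting $b$ copies of $y_0$, we get as many orbits in $P_k$. For large $C_1$ and $k$, the module $W_{k,L_k}$ contains at least $r_k$ orbits, by \eqref{stirling}. So the conclusion of Lemma~\ref{embed} holds when $G_k$ is the trivial module with basis the unlabelled trees of size $k$.

Put $G_k=0$ for $k<k_*$. There are now no small blocks, and no window is needed. The condition on consecutive letters was used only for the window, so the argument of Section~\ref{inj} applies with $\delta=1$. Taking coinvariants, we obtain a morphism from the polynomial algebra on the trees of size at least $k_*$ to polynomials in $c_0n-\kappa_0\log n+O(1)$ commuting variables, injective in degrees at most $n$.

Send each of the finitely many remaining trees $T$ to $x_T^{|T|}$, where $x_T$ is a new variable. This gives a morphism on $\h$ which is injective in degree $n$. It lifts to a point of $E$ by symmetrization. Injectivity of the commutative image is an open condition, so Lemma~\ref{dense} applies.
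\end{proof}

\subsection{Endofunctions}

The algebra $\mathbf{EFSym}$ of \cite{FNT} is spanned by the polynomials $S^f$, for $f:[n]\to[n]$, on the alphabet $\{a_{ij}\mid i\ne j,\ i,j\ge1\}$. They are defined like the $S^F$, with $p(v)=f(v)$ whenever $f(v)\ne v$. Define $m_{EF}(n)$ in the same way as $m_o(n)$.

\begin{theorem}
We have $m_{EF}(n)=cn+o(n)$, with the constant $c$ of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Ordered forests are the acyclic endofunctions, so $m_{EF}(n)\ge\mu(n)$.

Let $G_k$ be the span of the connected endofunctions of $[k]$. Each of them arises from an ordered tree by choosing an image for the root. So $G_k$ is a quotient of $\Ind\Res\T_k$, where restriction is to $\SG_{k-1}$. With $m=\lfloor ck\rfloor$, the module $\Ind\Res W_{k,m}=(\Ind W_{k-1,m})^{\oplus m}$ embeds in $W_{k,m+1}^{\oplus m}$. By Proposition~\ref{mult}, we get $[G_k:\lambda]\le Ck\,s_\lambda(1^{m+1})$.

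For any $c'>c$, the ratio $s_\lambda(1^{\lfloor c'k\rfloor})/s_\lambda(1^{m+1})$ grows exponentially with $k$, uniformly in $\lambda$, by \eqref{hook}. So Proposition~\ref{pack} applies with $c'$. The proof of Lemma~\ref{dense} also applies, with a new index in place of $0$. Indeed, a surjective map $\tau'\to\tau$ between connected functional graphs of the same size is an isomorphism unless $\tau'$ has fewer edges, so triangularity is preserved. Hence $m_{EF}(n)\le c'n+O(1)$ for every $c'>c$.
\end{proof}

{\bf Remark.} We have not determined the bounded term in Theorem~\ref{main}, and we do not know whether $m_o(n)=\mu(n)$ for all $n$. The optimal specializations depend on $n$ and are obtained by a density argument. For $\prec$-alphabets in which no letters are identified, the minimal size lies between $\mu(n)$ and the bound $O(n)$ derived from \cite{ADK}, and its leading constant remains open.

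\end{document}
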